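# Limits of Two-Group Uncoded Placement for the Structured Clique Cover Delivery of Nonuniform Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uncoded placement for coded caching with nonuniform demands and structured clique cover delivery. The main theorem of Saberali, Lampe and Blake (arXiv:1804.00807) states that the expected rate is always minimized by a two-group placement or by memory sharing between two such placements. We show that this theorem is false as stated, already for two caches and two files, so no proof at full strength exists. We prove two corrected versions by short elementary arguments. First, the claimed conclusion holds over a class of placements that contains all popularity-first placements. The proof is a single rounding step. Second, over all placements, the claimed solution is optimal to within the factor $1/(1-(1-1/K)^K)<e/(e-1)$, where $K$ is the number of caches. This factor is best possible for every $K\ge2$.

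## I. Introduction

### A. Background

In coded caching [1], [2], a server fills a set of caches before the demands are known, and later serves all of them over one broadcast link. The delivery procedure of [2] sends one XOR of subfiles to each subset of caches. Following [3], we call it Structured Clique Cover (SCC) delivery. Since the subfiles in an XOR are padded to a common length, the best placement for one file depends on the placement of the others. This makes the placement problem difficult when files differ in popularity.

### B. Related Work

One line of work divides the library into popularity groups and codes within each group [4], [5]. Two groups essentially suffice to come within constant multiplicative and additive gaps of the information-theoretic optimum [5].

A second line applies SCC to all demands together and optimizes the subfile sizes [6], [7]. Jin, Cui, Liu and Caire [6, Theorem 2] state that the optimum is *popularity-first*: each cached subfile of a more popular file is at least as large as the corresponding subfile of a less popular one. Saberali, Lampe and Blake [3, Theorems 1 and 2] state the two-group characterization, arguing through Lagrange duality and the extreme points of a submodular norm ball. Deng and Dong [8] use the statement in [6] to restrict the problem to popularity-first placements. They then obtain a solution with at most three file groups from the optimality conditions of a linear program. These three papers are the closest to ours, and all references to them concern the arXiv versions.

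Placements that cache different files at different levels also appear in [9], [10], with other delivery procedures.

### C. Our Contributions

We establish the following.

- The conclusions of [3, Theorems 1 and 2] hold over *aligned* placements, which include the popularity-first ones (Theorem 1 and Corollary 1). For popularity-first placements, this is in substance the result of [8]. Our contribution is a proof that needs no duality, extreme-point classification or case analysis.
- Without the restriction, [3, Theorems 1 and 2] and [6, Theorem 2] are false. They fail whenever $K\ge2$ and the least popular of the $N$ files has probability in $(0,1/(KN)]$ (Theorem 2).
- The worst-case loss of the claimed solution is determined exactly (Theorem 3).

We are not aware of earlier versions of the last two results. The tools are classical. The rounding in Theorem 1 is the level-set description of the Lovász extension [11], an extension that [3] also uses. Lemma 1 combines an inequality familiar from Goemans and Williamson [12] with the truncation of Lai and Robbins [13], and is an instance of the correlation gap [14]. We prove everything that we use.

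Section II sets up the problem. Section III solves it over aligned placements, Section IV gives the counterexamples, and Section V determines the worst-case loss. Section VI concludes. The theorems are proved in the appendices.

## II. Problem Setup and Formulation of Storage and Expected Delivery Rate

### A. Problem Setup

There are $K\ge2$ caches and $N$ files of unit size. The demands $d_1,\dots,d_K$ are independent, and each equals $n$ with probability $p_n$, where $p_1\le\dots\le p_N$. We write $d$ for a generic demand, $[n]=\{1,\dots,n\}$, and $P_j=p_1+\dots+p_j$, with $P_0=0$.

As in [3], a *placement* is an array $y=(y_s^n)$, with $n\in[N]$ and $0\le s\le K$, that satisfies
$$y_s^n\ge0,\qquad \sum_{s=0}^K y_s^n=1 .$$
The portion $y^n_s$ of file $n$ is said to be at *level* $s$. It is split equally among the $\binom Ks$ sets of $s$ caches, and each piece is stored by exactly the caches in its set.

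### B. Formulation of Expected Delivery Rate and Storage

For each set of $s+1$ caches, SCC sends the XOR of the $s+1$ level-$s$ pieces that one member requests and the others store. Put $c_s=\binom K{s+1}/\binom Ks=\frac{K-s}{s+1}$, so that $c_0=K$ and $c_K=0$. The expected rate and the storage per cache are
$$
r(y)=\sum_{s=0}^{K-1}c_s\,\mathbb E\Big[\max_{i\in[s+1]}y_s^{d_i}\Big],
\qquad
m(y)=\sum_{n=1}^N\sum_{s=1}^K\frac sK\,y_s^n. \tag{1}
$$
The function $r$ is convex and $m$ is linear. Two problems are considered in [3].

- *Rate Minimization with Storage Constraint (RMSC):* given $M\in[0,N]$, minimize $r(y)$ subject to $m(y)\le M$. We denote the minimum by $R^*(M)$.
- *Joint Rate and Storage Minimization (JRSM):* given $\gamma\ge0$, minimize $r(y)+\gamma m(y)$.

### C. Two-Group Placements

For $s\in[K]$ and $0\le j\le N$, the *two-group placement* $e_{s,j}$ leaves files $1,\dots,j$ uncached and puts the others entirely at level $s$. There are $KN+1$ distinct such placements. By (1),
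$$
m(e_{s,j})=\frac{s(N-j)}K,\qquad r(e_{s,j})=\rho_s(P_j),\qquad\text{where }\ \rho_s(q)=Kq+c_s(1-q^{s+1}). \tag{2}
$$

**Definition 1.** Let $R_2:[0,N]\to\mathbb R$ be the lower convex envelope of the points $(m(e_{s,j}),r(e_{s,j}))$. The storage values at its vertices are the *base-cases*.

The function $R_2$ is convex and nonnegative, with $R_2(N)=0$. It is therefore nonincreasing.

In this notation, [3, Theorem 1] claims that JRSM always has a two-group solution. Its consequence [3, Theorem 2] claims that RMSC is always solved by a convex combination of at most two two-group placements.

## III. Optimal Solution to JRSM and RMSC over Aligned Placements

**Definition 2.** A placement $y$ is *aligned* if
$$\sum_{s=1}^K\max_{n}y_s^n\le1 .$$

A placement is aligned whenever a single file attains all $K$ maxima. This covers the popularity-first placements, for which $y_s^1\le\dots\le y_s^N$ for all $s\ge1$. In particular, every convex combination of two-group placements is aligned.

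**Theorem 1.** *Every aligned placement $y$ satisfies $r(y)\ge R_2(m(y))$.*

*Proof.* See Appendix A. ∎

**Corollary 1.** *Restrict both problems to aligned placements, or to popularity-first placements.*

1. *For every $\gamma\ge0$, JRSM has a two-group solution.*
2. *For every $M$, RMSC has value $R_2(M)$. At a base-case, a two-group placement is optimal. Otherwise, memory sharing between the two neighboring base-cases is optimal, and it forms at most three groups of identically treated files.*

*Proof.* By Theorem 1, $r(y)+\gamma m(y)\ge R_2(m(y))+\gamma m(y)$. The piecewise linear function $R_2(\mu)+\gamma\mu$ is minimized at a vertex, and each vertex comes from a two-group placement. This proves the first part.

If $m(y)\le M$, then $r(y)\ge R_2(m(y))\ge R_2(M)$. Conversely, mix the placements at the vertices on either side of $M$ so as to use storage $M$. The mixture is popularity-first, and its rate is at most $R_2(M)$ because $r$ is convex. The two cut-off indices $j$ divide the library into at most three groups. ∎

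Thus the conclusion of [3] holds for a given unrestricted instance if and only if that instance has an aligned optimum. This is the case for uniform demands, where averaging an optimum over all permutations of the files gives an aligned one.

## IV. Counterexamples for Unrestricted JRSM and RMSC

### A. Two Caches and Two Files

Let $K=N=2$, $(p_1,p_2)=(\frac14,\frac34)$ and $\gamma=\frac12$. Consider the placement $w$ in which both caches store all of file 2, and each stores a different half of file 1. It uses storage $\frac32$. SCC sends half a file if at least one cache requests file 1, and sends nothing otherwise. Hence
$$r(w)=\tfrac12\Big(1-\tfrac9{16}\Big)=\tfrac7{32}.$$
The table compares $w$ with all five two-group placements.

| Levels of files 1, 2 | $m$ | $r$ | $r+\gamma m$ |
|---|---|---|---|
| 0, 0 | 0 | 2 | 2 |
| 0, 1 | 1/2 | 31/32 | 39/32 |
| 0, 2 | 1 | 1/2 | 1 |
| 1, 1 | 1 | 1/2 | 1 |
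| 2, 2 | 2 | 0 | 1 |
| **1, 2 (placement $w$)** | **3/2** | **7/32** | **31/32** |

No two-group placement solves JRSM, which disproves [3, Theorem 1].

The table also gives $R_2(\frac32)=\frac14>\frac7{32}$. By Theorem 1, no convex combination of two-group placements and no popularity-first placement solves RMSC at $M=\frac32$. This disproves [3, Theorem 2] and [6, Theorem 2]. It also shows that the popularity-first problem solved in [8] is a genuine restriction of RMSC.

The example exposes a gap in the last paragraph of [3, Appendix B]. There, files outside the coded group are put at level $K$ whenever $Kp_n\ge\gamma$. The resulting placement need not have the two-group form asserted in the theorem, and $w$ is of exactly this kind.

### B. A General Condition for Failure

For $j\in[N]$, let $w_j$ put files $1,\dots,j$ at level $K-1$ and the remaining files at level $K$. By (1),
$$
m(w_j)=N-\frac jK,\qquad r(w_j)=\frac{1-(1-P_j)^K}{K}. \tag{3}
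$$

**Theorem 2.** *Suppose that $0<p_1\le 1/(KN)$. Then*
$$R_2(M)\ge Kp_1(N-M)\qquad\text{for all } M\in[0,N]. \tag{4}$$
*Moreover, $w_1$ is strictly better than every aligned placement, both for JRSM with $\gamma=Kp_1$ and for RMSC with $M=N-1/K$.*

*Proof.* See Appendix B. ∎

The hypothesis holds for every Zipf distribution with exponent $\alpha>1$ once $N^{\alpha-1}\ge K$. It also holds for the parameters $K=5$, $N=10$, $\alpha=1.4$ of [3, Fig. 3], since
$$1/p_1=\sum_{i=1}^{10}(10/i)^{1.4}>25+9+5+3+2+2+1+1+1+1=50 .$$
For those parameters, the improvement given by $w_1$ is about $7\times10^{-4}$, which is too small to see in a plot of the rate.

## V. Worst-Case Loss of Two-Group Placement in RMSC

Put $\kappa=1-(1-1/K)^K$ and $x^+=\max(x,0)$. The next lemma allows us to cap the subfile sizes at each level.

**Lemma 1.** *Let $X,X_1,\dots,X_k$ be independent and identically distributed on $[0,1]$, with $1\le k\le K$. There is a $z\in[0,1]$ such that*
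$$\mathbb E\Big[\max_{i\in[k]} X_i\Big]\ \ge\ \kappa\,\big(z+k\,\mathbb E[(X-z)^+]\big).$$

*Proof.* For $q\in[0,1]$ and $x=\min(1,kq)$, we have
$$(1-q)^k\le(1-x/k)^k\le(1-x/K)^K\le1-\kappa x .$$
The second inequality is AM–GM applied to $k$ copies of $1-x/k$ and $K-k$ ones. The third follows from convexity in $x$ on $[0,1]$.

Let $q(t)=\Pr(X>t)$, and let $z$ be the least $t\ge0$ with $kq(t)\le1$. Then
$$
\mathbb E\Big[\max_i X_i\Big]=\int_0^1\big(1-(1-q(t))^k\big)\,dt
\ge\kappa\int_0^1\min(1,kq(t))\,dt
=\kappa\Big(z+k\int_z^1q(t)\,dt\Big).
$$
The last integral equals $\mathbb E[(X-z)^+]$. ∎

**Theorem 3.** *For every popularity distribution and every $M\in[0,N]$,*
$$\kappa\,R_2(M)\le R^*(M)\le R_2(M).$$
*For each $K\ge2$, no constant larger than $\kappa$ satisfies the first inequality for all $N$, all popularity distributions and all $M$.*

*Proof.* See Appendix C. ∎

The placement proposed in [3] therefore exceeds the optimal SCC rate by a factor of at most $1/\kappa$. This factor equals $4/3$ for $K=2$ and increases to $e/(e-1)\approx1.582$ as $K$ grows.

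## VI. Conclusion

Two-group placement with memory sharing is not always optimal for SCC delivery. It is exactly optimal among aligned placements, by a one-step rounding argument. Among all placements, it is optimal to within the sharp factor $1/(1-(1-1/K)^K)$. We have not determined the exact structure of the unrestricted optimum.

## Appendix A: Proof of Theorem 1

Since $y$ is aligned, we can choose disjoint intervals $I_1,\dots,I_K\subset[0,1]$, where $I_s$ has length $\max_n y_s^n$. Draw $U$ uniformly from $[0,1]$ and define a random placement $Y$ as follows. If $U$ lies in $I_s$ at distance $t$ from its left end, put every file with $y_s^n>t$ entirely at level $s$, and leave the other files uncached. If $U$ lies in none of the intervals, cache nothing.

For $s\ge1$ and any nonempty set $g$ of files, $\max_{n\in g}Y_s^n$ is the indicator that $U$ lies in the initial part of $I_s$ of length $\max_{n\in g}y_s^n$. Therefore
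$$\mathbb E_U\Big[\max_{n\in g}Y_s^n\Big]=\max_{n\in g}y_s^n .$$
In particular, $\mathbb E_U[Y_s^n]=y_s^n$ for $s\ge1$, and hence also for $s=0$. The level-0 term of $r$ is linear, so (1) gives
$$\mathbb E_U[r(Y)]=r(y),\qquad \mathbb E_U[m(Y)]=m(y).$$

Each outcome $Y$ leaves some $j$ files uncached and puts the rest at a single level $s$. The uncached files have total probability $q\ge P_j$. The function $\rho_s$ is nondecreasing on $[0,1]$, because $\rho_s'(q)=K-(K-s)q^s\ge0$. Since $m(Y)=m(e_{s,j})$, it follows that
$$r(Y)=\rho_s(q)\ge\rho_s(P_j)=r(e_{s,j})\ge R_2(m(Y)).$$
Taking expectations and applying Jensen's inequality gives $r(y)\ge R_2(m(y))$. ∎

## Appendix B: Proof of Theorem 2

We have $P_j\ge jp_1$, $\ c_s\ge(K-s)/K$, and
$$1-P_j^{s+1}\ge1-P_j\ge\frac{N-j}N\ge Kp_1(N-j).$$
Substituting these bounds in (2) gives
$$r(e_{s,j})\ge Kp_1j+(K-s)(N-j)p_1=Kp_1\big(N-m(e_{s,j})\big).$$
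A line that lies below all the two-group points also lies below their lower convex envelope. This proves (4).

Let $\gamma=Kp_1$. By Theorem 1 and (4), every aligned $y$ satisfies $r(y)+\gamma m(y)\ge\gamma N$. In particular, $r(y)\ge p_1$ whenever $m(y)\le N-1/K$.

On the other hand, $(1-p_1)^K>1-Kp_1$ because $K\ge2$ and $p_1>0$. So (3) gives $r(w_1)<p_1$ and $m(w_1)=N-1/K$, and hence $r(w_1)+\gamma m(w_1)<\gamma N$. ∎

## Appendix C: Proof of Theorem 3

The upper bound follows from Corollary 1. For the lower bound, let $y$ be any placement with $m(y)\le M$. We convert it into an aligned placement in two steps.

*Step 1 (capping the levels).* For each $s\in[K-1]$, apply Lemma 1 with $X=y_s^d$ and $k=s+1$, and call the resulting threshold $z_s$. Put $u_s^n=(y_s^n-z_s)^+$. Since $(s+1)c_s=K-s$ and $\kappa\le1$, we obtain
$$
\frac{r(y)}{\kappa}\ \ge\ K\,\mathbb E[y_0^d]+\sum_{s=1}^{K-1}\Big(c_sz_s+(K-s)\,\mathbb E[u_s^d]\Big). \tag{5}
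$$
Remove each excess $u_s^n$ from level $s$. Move the fraction $s/K$ of it to level $K$, and move the rest to level 0. The resulting placement $v$ has $m(v)=m(y)$, and $v_s^n\le z_s$ for $s\in[K-1]$. Since $v_0^n=y_0^n+\sum_{s=1}^{K-1}(1-s/K)u_s^n$, inequality (5) becomes
$$
\frac{r(y)}\kappa\ \ge\ K\,\mathbb E[v_0^d]+\sum_{s=1}^{K-1}c_sz_s. \tag{6}
$$

*Step 2 (refilling from below).* Keep $v_0^n$ unchanged. Redistribute the cached portion $a_n=1-v_0^n$ of each file over levels $1,2,\dots,K$ in this order, filling each level $s<K$ up to $z_s$ and leaving any remainder at level $K$. Call the result $\tilde v$. It has three properties.

- It is aligned. For $s\ge1$, the entry $\tilde v_s^n$ is a nondecreasing function of $a_n$, and this function is the same for all files. A file with the largest $a_n$ therefore attains all $K$ maxima.
- It satisfies $m(\tilde v)\le m(v)$. Indeed, for each $s\in[K-1]$,
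$$\sum_{i=1}^s\tilde v_i^n=\min(a_n,\,z_1+\dots+z_s)\ge\sum_{i=1}^sv_i^n,$$
so mass has only moved to lower levels.
- Its rate is at most the right side of (6), because $\tilde v_0^n=v_0^n$ and $\tilde v_s^n\le z_s$ for $s\in[K-1]$.

Theorem 1 and the monotonicity of $R_2$ now give
$$r(y)\ge\kappa\,r(\tilde v)\ge\kappa\,R_2(m(\tilde v))\ge\kappa\,R_2(M).$$

*Sharpness.* Let $N\ge2$ and $p_1=\dots=p_{N-1}=1/(KN)$, with the remaining probability on file $N$. Put $x=(N-1)/N$ and $M=N-(N-1)/K$. By (4), $R_2(M)\ge x/K$. By (3),
$$R^*(M)\le r(w_{N-1})=\frac{1-(1-x/K)^K}{K}.$$
Hence
$$\frac{R^*(M)}{R_2(M)}\le\frac{1-(1-x/K)^K}{x},$$
and the right side tends to $\kappa$ as $N\to\infty$. ∎
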